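\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\sg}[1]{\|#1\|_{\psi_2}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A short proof of parametric rates for entropic optimal transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rigollet and Stromme showed that the plug-in estimators of the entropic optimal transport cost, map, density and coupling converge at parametric rates, with constants free of the dimension. We give a short proof of these results and of their applications to transfer learning. The error in the Schr\"odinger scalings solves a linear system exactly, and Doeblin's argument inverts this system in $L^1$. This gives one pointwise inequality, from which the bounds in expectation and in probability, on and off the sample, all follow. No dual objective, strong concavity or projective metric is used.
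\end{abstract}

\section{Introduction}

Entropic optimal transport (OT) is the form of optimal transport most often used on data, largely because Sinkhorn's algorithm computes it quickly~\cite{Cut13}. Given probability measures $P,Q$, a cost $c$ and a parameter $\eta>0$, it is the problem
\begin{equation}\label{eq:primal}
S(P,Q):=\min_{\pi\in\Pi(P,Q)}\Big\{\int c\ud\pi+\frac1\eta\KL(\pi\,\|\,P\otimes Q)\Big\}\,,
\end{equation}
where $\Pi(P,Q)$ is the set of couplings of $P$ and $Q$. In statistics one wants the solution for two unknown measures $\mu,\nu$, and one observes independent random variables $X_1,\dots,X_n\sim\mu$ and $Y_1,\dots,Y_n\sim\nu$. The plug-in approach is to solve~\eqref{eq:primal} for the empirical measures $\mu_n$ and $\nu_n$.

For fixed $\eta$, this approach escapes the curse of dimensionality. The rate $1/\sqrt n$ for the cost was obtained for smooth $c$ in~\cite{GCB19,MN19}, and the rate $1/n$ for its bias in~\cite{BGLN23}. Concurrently with the latter, Rigollet and Stromme~\cite{RS22} proved parametric rates for the cost, map, density and coupling. Their constants depend only on $\eta$, and their proof needs only that $c$ be bounded.

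That proof, also presented in~\cite[Chapter~4]{CNR25}, has several stages. It bounds the normalized dual potentials and shows that the empirical dual objective is strongly concave on a set containing them. A Polyak--\L{}ojasiewicz inequality then controls the error of the potentials on the sample by a gradient norm. Comparison inequalities carry this control off the sample and over to the densities, and a second pass gives the tail bounds. Later work has mostly sought a better dependence on $\eta$. For Lipschitz costs, concavity alone gives the slower rate $1/\sqrt n$ for the bias, and coercivity estimates give fast rates under geometric assumptions~\cite{Str23,GNS26}. Another approach uses Birkhoff's contraction theorem~\cite{LSPC19,DDD24,Bel26}. It needs uniform control of the sampling error, which these papers obtain from the regularity of $c$, at a price that depends on the dimension.

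Here we recover all the rates of~\cite{RS22} from one identity. Write $p_\star$ and $p_n$ for the population and empirical densities. They are two scalings of the same kernel, so that
\[
u(x)\,p_n(x,y)=v(y)\,p_\star(x,y)
\]
for some functions $u,v$. We regard $p_n$ as a known coefficient in this identity. Integrating out either variable then gives \emph{linear} equations for $u-1$ and $v-1$, with no remainder. One of the two kernels in these equations does not expand $L^1$ norms, and the other strictly contracts centered functions. The triangle inequality therefore bounds $|p_n-p_\star|$ at every point by a few centered sample means (Proposition~\ref{prop:main}). This one step replaces strong concavity, the Polyak--\L{}ojasiewicz inequality and the comparison inequalities. Because the bound is pointwise, each estimate in expectation and its tail version are proved together, by Hoeffding's and Jensen's inequalities. As in~\cite{RS22}, the constants are exponential in $\eta$.

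Several ingredients are borrowed. The idea of measuring the sampling error only through the empirical marginals of $p_\star$ comes from~\cite{RS22}, and our decomposition of the cost is a primal form of theirs. Cross-ratio bounds are classical in matrix scaling~\cite{FL89}. The contraction step is Doeblin's, used as in the perturbation theory of Markov chains~\cite{Sen88}. Minorization has been applied to the convergence of Sinkhorn's iterates in~\cite{ADM25}, and the device of reading nonlinear estimating equations as the balance equations of a chain that depends on their solution appears in ranking~\cite{MG15}. The Schr\"odinger system is linearized, with a remainder, in the limit theory of~\cite{GH23}. What we add is the exact linear system~\eqref{eq:alpha}--\eqref{eq:beta} and the proof that it affords.

Section~\ref{sec:prelim} defines the objects to be estimated, section~\ref{sec:results} states the rates, and section~\ref{sec:proofs} proves them. The only substantial results we quote for the four main theorems are the existence of Schr\"odinger potentials and Hoeffding's inequality in Hilbert space.

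\medskip
\noindent{\sc Notation.} We write $P(f)$ for $\int f\ud P$, and $A\lesssim B$ when $A\le CB$ with $C$ depending on $\eta$ alone. Set
\[
\kappa:=e^{2\eta}\,,\qquad \lambda:=\mu\otimes\nu\,,\qquad \lambda_n:=\mu_n\otimes\nu_n\,.
\]
The sub-Gaussian norm of a random variable or vector $Z$ is $\sg{Z}:=\inf\{\tau>0:\E e^{\|Z\|^2/\tau^2}\le2\}$. It satisfies the triangle inequality~\cite[Chapter~2]{Ver18}. By $1+z\le e^z$ and Markov's inequality,
\begin{equation}\label{eq:sg}
\sg Z\le\tau\quad\Longrightarrow\quad \E\|Z\|^2\le\tau^2\quad\text{and}\quad \p\big(\|Z\|\ge\tau\sqrt t\,\big)\le2e^{-t}\ \text{ for all }t>0\,.
\end{equation}

\section{Preliminaries on entropic optimal transport}\label{sec:prelim}

The following assumption is in force throughout.

\begin{assumption}
The measures $\mu,\nu$ are supported in the ball $E:=\{x\in\R^d:\|x\|\le1/2\}$, and $c:E\times E\to[0,1]$ is Borel measurable.
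\end{assumption}

The choice $c(x,y)=\|x-y\|^2$ is the setting of~\cite{RS22}. Other bounded supports and bounded costs reduce to this assumption by rescaling.

\subsection{The Schr\"odinger system}

We use the standard description of the optimizer; see~\cite{DG20} or~\cite[Section~4]{Nut22}.

\begin{theorem}\label{thm:exist}
For probability measures $P,Q$ on $E$, problem~\eqref{eq:primal} has a unique minimizer. Its density with respect to $P\otimes Q$ is
\begin{equation}\label{eq:form}
p(x,y)=e^{\eta(f(x)+g(y)-c(x,y))}
\end{equation}
for some bounded Borel functions $f,g$, called potentials.
\end{theorem}

\subsection{Canonical extensions}

Since $p$ is the density of a coupling, the identities
\begin{equation}\label{eq:marg}
Q(p(x,\cdot))=1\,,\qquad P(p(\cdot,y))=1
\end{equation}
hold for $P$-almost every $x$ and $Q$-almost every $y$. Redefine $f(x)$ at every $x\in E$ by solving the first identity, and then $g(y)$ at every $y\in E$ by solving the second. The potentials remain bounded and change only on null sets, so~\eqref{eq:marg} now holds for \emph{all} $x,y\in E$. We always use this version of $p$. For empirical measures it is the canonical extension of~\cite[Section~2.3]{RS22}. Being a limit of Sinkhorn iterates, it is jointly measurable in $(x,y)$ and the sample.

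\subsection{Quantities of interest}

\paragraph{Cost.} We write $S:=S(\mu,\nu)$ and $S_n:=S(\mu_n,\nu_n)$.

\paragraph{Density.} The minimizer, its density and its potentials are denoted by $\pi_\star,p_\star,f_\star,g_\star$ for the pair $(\mu,\nu)$, and by $\pi_n,p_n,f_n,g_n$ for the pair $(\mu_n,\nu_n)$.

\paragraph{Map.} The entropic regression function $\E_{\pi_\star}[Y\mid X=x]$ and its estimator are
\[
b_\star(x):=\int y\,p_\star(x,y)\ud\nu(y)\,,\qquad b_n(x):=\frac1n\sum_{j=1}^nY_j\,p_n(x,Y_j)\,.
\]

\section{Main results}\label{sec:results}

\subsection{Sample complexity}

The next four theorems contain those of~\cite[Section~3.1]{RS22}. The failure probabilities are slightly smaller, and the tail bound for the cost has no $t/n$ term. In each statement, $n\ge1$ and $t>0$ are arbitrary.

\paragraph{Cost.} The bias is of smaller order than the fluctuations.

\begin{theorem}\label{thm:cost}
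We have $\E|S_n-S|^2\lesssim1/n$ and $0\le\E[S_n]-S\lesssim1/n$. With probability at least $1-2e^{-t}$, we have $|S_n-S|\lesssim\sqrt{t/n}$.
\end{theorem}

\paragraph{Map.} The error is measured under the population law $\mu$.

\begin{theorem}\label{thm:map}
We have $\E\|b_n-b_\star\|^2_{L^2(\mu)}\lesssim1/n$. With probability at least $1-2e^{-t}$, we have $\|b_n-b_\star\|^2_{L^2(\mu)}\lesssim t/n$.
\end{theorem}

\paragraph{Density.} The same rate holds on and off the sample.

\begin{theorem}\label{thm:density}
Let $D:=\|p_n-p_\star\|_{L^2(\mu\otimes\nu)}$ and $D_n:=\|p_n-p_\star\|_{L^2(\mu_n\otimes\nu_n)}$. Then $\E[D^2+D_n^2]\lesssim1/n$. With probability at least $1-2e^{-t}$, we have $D^2+D_n^2\lesssim t/n$.
\end{theorem}

\paragraph{Coupling.} Integrals of bounded functions have sub-Gaussian errors.

\begin{theorem}\label{thm:coupling}
Let $\varphi\in L^\infty(\mu\otimes\nu)$. With probability at least $1-2e^{-t^2}$,
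\[
|(\pi_n-\pi_\star)(\varphi)|\lesssim\|\varphi\|_{L^\infty(\mu\otimes\nu)}\,\frac{t}{\sqrt n}\,.
\]
\end{theorem}

\paragraph{Pointwise error.} All four theorems are consequences of the following one.

\begin{theorem}\label{thm:point}
Let $x$ be a fixed point of $E$ or one of the $X_i$, and let $y$ be a fixed point of $E$ or one of the $Y_j$. Then
\[
\sg{p_n(x,y)-p_\star(x,y)}\le\frac{30\,e^{8\eta}}{\sqrt n}\,.
\]
\end{theorem}

For the squared distance, the same argument gives a uniform bound that is still free of the dimension. It is not needed for the other results.

\begin{theorem}\label{thm:unif}
If $c(x,y)=\|x-y\|^2$, then $\big\|\sup_{E\times E}|p_n-p_\star|\,\big\|_{\psi_2}\le30\,e^{9\eta}/\sqrt n$.
\end{theorem}

\subsection{Application to transfer learning}

In the model of~\cite[Section~3.2]{RS22}, each $Y_j$ carries a label $A_j$, and the pairs $(Y_j,A_j)$ are i.i.d. We allow labels in any Euclidean space, with $\|A_j\|\le1$. A test triple $(X,Y,A)$ is generated by drawing $(X,Y)\sim\pi_\star$ and then labeling $Y$ by the same mechanism. The regression function $\E[A\mid X=x]$ and its estimator are
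\[
h_\star(x):=\E[A_1\,p_\star(x,Y_1)]\,,\qquad h_n(x):=\frac1n\sum_{j=1}^nA_j\,p_n(x,Y_j)\,.
\]

\begin{theorem}[Regression]\label{thm:reg}
We have $\E\|h_n-h_\star\|_{L^2(\mu)}^2\lesssim1/n$.
\end{theorem}

For labels in $\{0,1\}$, let $\ell_\star:=\mathbf 1(h_\star>1/2)$ and $\ell_n:=\mathbf 1(h_n>1/2)$. The excess risk of a classifier $\ell$ is $\mathcal E(\ell):=\p[\ell(X)\ne A]-\p[\ell_\star(X)\ne A]$.

\begin{theorem}[Classification]\label{thm:class}
Suppose that, for some $C_0,\gamma>0$, we have $\mu(0<|h_\star-1/2|\le\varepsilon)\le C_0\varepsilon^\gamma$ for all $\varepsilon\in(0,1/2]$. Then $\E[\mathcal E(\ell_n)]\le Cn^{-(1+\gamma)/2}$, where $C$ depends only on $\eta$, $C_0$ and $\gamma$.
\end{theorem}

\section{Proofs}\label{sec:proofs}

\subsection{Structural results}

Nothing in this subsection uses randomness.

\begin{lemma}\label{lem:bound}
Let $p$ be $p_\star$ or $p_n$. For all $x,x',y\in E$, we have $p(x,y)\le\kappa\,p(x',y)$ and $\kappa^{-1}\le p(x,y)\le\kappa$.
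\end{lemma}

\begin{proof}
The potentials in~\eqref{eq:form} cancel from cross-ratios and $0\le c\le1$, so
\[
p(x,y)\,p(x',y')\le\kappa\,p(x',y)\,p(x,y')\,.
\]
Integrating out $y'$ by means of~\eqref{eq:marg} gives the first claim. Integrating out $x$ or $x'$ in the first claim gives the second.
\end{proof}

The empirical marginals of $p_\star$, and their total deviation from $1$, are
\[
r(x):=\nu_n(p_\star(x,\cdot))\,,\qquad s(y):=\mu_n(p_\star(\cdot,y))\,,\qquad \Delta:=\mu_n(|r-1|)+\nu_n(|s-1|)\,.
\]

\begin{prop}\label{prop:main}
For all $x,y\in E$,
\[
|p_n(x,y)-p_\star(x,y)|\le\kappa\,|r(x)-1|+\kappa\,|s(y)-1|+2\kappa^3\Delta\,.
\]
\end{prop}

\begin{proof}
By~\eqref{eq:form}, $u(x)p_n(x,y)=v(y)p_\star(x,y)$ with $u=e^{\eta(f_\star-f_n)}$ and $v=e^{\eta(g_n-g_\star)}$. Multiply $u$ and $v$ by a common constant so that $\mu_n(u)=1$, and put
\[
\alpha:=u-1\,,\qquad\beta:=s\cdot(v-1)\,,\qquad k(x,y):=p_\star(x,y)/s(y)\,.
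\]
Then $\mu_n(\alpha)=0$ and $\mu_n(k(\cdot,y))=1$. Averaging the first claim of Lemma~\ref{lem:bound} over $x'\sim\mu_n$ shows that $0\le k\le\kappa$. The identity $up_n=vp_\star$ now reads
\begin{equation}\label{eq:id}
p_n(x,y)-p_\star(x,y)=k(x,y)\,\beta(y)-p_n(x,y)\,\alpha(x)\,.
\end{equation}
Integrate~\eqref{eq:id} in $y$ against $\nu_n$ and, separately, in $x$ against $\mu_n$. By~\eqref{eq:marg},
\begin{align}
\alpha(x)&=r(x)-1+\int k(x,y)\,\beta(y)\ud\nu_n(y)\,,\label{eq:alpha}\\
\beta(y)&=1-s(y)+\int\big(p_n(x,y)-\kappa^{-1}\big)\,\alpha(x)\ud\mu_n(x)\,,\label{eq:beta}
\end{align}
where subtracting $\kappa^{-1}$ has no effect because $\mu_n(\alpha)=0$. Both kernels take values in $[0,\kappa]$. The first has $\mu_n$-integral $1$ in $x$, and the second has $\nu_n$-integral $1-\kappa^{-1}$ in $y$. Taking absolute values and integrating, we get
\[
\mu_n(|\alpha|)\le\mu_n(|r-1|)+\nu_n(|\beta|)\,,\qquad
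\nu_n(|\beta|)\le\nu_n(|s-1|)+(1-\kappa^{-1})\,\mu_n(|\alpha|)\,.
\]
Hence $\mu_n(|\alpha|)\le\kappa\Delta$, and then $\nu_n(|\beta|)\le\kappa\Delta$. Substituting these bounds in~\eqref{eq:alpha} and~\eqref{eq:beta} gives
\[
|\alpha(x)|\le|r(x)-1|+\kappa^2\Delta\,,\qquad|\beta(y)|\le|s(y)-1|+\kappa^2\Delta\,.
\]
Finally, the right-hand side of~\eqref{eq:id} is at most $\kappa(|\alpha(x)|+|\beta(y)|)$ in absolute value.
\end{proof}

\subsection{Rates of convergence}

We need three standard facts about sub-Gaussian norms.

\begin{lemma}\label{lem:sg}
\begin{enumerate}
\item[(a)] If $\xi_1,\dots,\xi_n$ are i.i.d.\ in a separable Hilbert space and $\|\xi_i\|\le M$, then $Z:=\frac1n\sum_i\xi_i-\E\xi_1$ satisfies $\sg Z\le5M/\sqrt n$.
\item[(b)] If $(Z_w)$ is a jointly measurable family with $\sg{Z_w}\le\tau$ for all $w$, and $\theta$ is a nonrandom probability measure, then $\big\|(\int\|Z_w\|^2\ud\theta(w))^{1/2}\big\|_{\psi_2}\le\tau$.
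\item[(c)] Let $F:E\times E\to[-M,M]$ be Borel, and let $x$ be a fixed point or one of the $X_i$. Then
\[
\sg{(\nu_n-\nu)(F(x,\cdot))}\le\frac{5M}{\sqrt n}\,,\qquad\sg{(\lambda_n-\lambda)(F)}\le\frac{10M}{\sqrt n}\,.
\]
The first bound also holds with the roles of the two samples exchanged.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Hoeffding's inequality in Hilbert space~\cite[Theorem~3.5]{Pin94} states that $\p(\|Z\|\ge z)\le2e^{-nz^2/(8M^2)}$ for all $z>0$. With $\tau=5M/\sqrt n$, it gives $\E e^{\|Z\|^2/\tau^2}\le1+\int_0^\infty e^t\cdot2e^{-3t}\ud t=2$.

(b) By Jensen's inequality, $\E\exp(\int\|Z_w\|^2\ud\theta/\tau^2)\le\int\E e^{\|Z_w\|^2/\tau^2}\ud\theta\le2$.

(c) The first bound is (a), applied conditionally on $x$, which is independent of the $Y_j$. For the second, let $\bar F(x):=\nu(F(x,\cdot))$ and apply the triangle inequality to
\[
(\lambda_n-\lambda)(F)=\frac1n\sum_{i=1}^n(\nu_n-\nu)(F(X_i,\cdot))+(\mu_n-\mu)(\bar F)\,.\qedhere
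\]
\end{proof}

\paragraph{Pointwise error (Theorem~\ref{thm:point}).}
By~\eqref{eq:marg}, $r(x)-1=(\nu_n-\nu)(p_\star(x,\cdot))$ and $s(y)-1=(\mu_n-\mu)(p_\star(\cdot,y))$. For $x,y$ as in the theorem, Lemma~\ref{lem:sg}(c) bounds the sub-Gaussian norm of each by $\tau:=5\kappa/\sqrt n$. This applies in particular at every sample point, so $\sg\Delta\le2\tau$. Proposition~\ref{prop:main} now gives the bound $2\kappa\tau+4\kappa^3\tau\le30\kappa^4/\sqrt n$. \qed

\paragraph{Density (Theorem~\ref{thm:density}).}
Apply Lemma~\ref{lem:sg}(b) to Theorem~\ref{thm:point}, first with $\theta=\lambda$, and then with $\theta$ uniform on the pairs of indices $(i,j)$. This gives
\begin{equation}\label{eq:D}
\sg D\,,\ \sg{D_n}\le30\kappa^4/\sqrt n\,.
\end{equation}
The theorem follows from~\eqref{eq:sg} applied to $D+D_n$. \qed

\paragraph{Cost (Theorem~\ref{thm:cost}).}
Let $H(x,y):=f_\star(x)+g_\star(y)$. Then $H=c+\eta^{-1}\ln p_\star$, so $|H|\le3$ by Lemma~\ref{lem:bound}. The integral of $H$ under a coupling depends only on the marginals. Therefore
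\[
S=\pi_\star(H)=\lambda(H)\,,\qquad S_n=\pi_n(c+\eta^{-1}\ln p_n)=\lambda_n(H)+\frac1\eta\,\lambda_n\Big(p_n\ln\frac{p_n}{p_\star}\Big)\,.
\]
Since $\lambda_n(p_n)=\lambda(p_\star)=1$, we can write
\begin{equation}\label{eq:cost}
S_n-S=(\lambda_n-\lambda)\Big(H-\frac{p_\star}\eta\Big)+\frac{R_n}\eta\,,\qquad R_n:=\lambda_n\Big(p_n\ln\frac{p_n}{p_\star}-p_n+p_\star\Big)\,.
\end{equation}
The inequalities $0\le z\ln z-z+1\le(z-1)^2$ at $z=p_n/p_\star$, together with Lemma~\ref{lem:bound}, give
\[
0\le R_n\le\kappa D_n^2\le\kappa^2D_n\,.
\]
The first term in~\eqref{eq:cost} has mean zero, so $0\le\E[S_n]-S\le\kappa\,\E[D_n^2]/\eta\lesssim1/n$. Moreover, Lemma~\ref{lem:sg}(c) and~\eqref{eq:D} give $\sg{S_n-S}\lesssim1/\sqrt n$. The remaining claims follow from~\eqref{eq:sg}. \qed

\paragraph{Map (Theorem~\ref{thm:map}).}
The functions $b_n,b_\star$ are $h_n,h_\star$ for the labels $A_j=Y_j$, so we treat general labels. For fixed $x\in E$,
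\[
\|h_n(x)-h_\star(x)\|\le\frac1n\sum_{j=1}^n|p_n(x,Y_j)-p_\star(x,Y_j)|+\Big\|\frac1n\sum_{j=1}^nA_j\,p_\star(x,Y_j)-h_\star(x)\Big\|\,.
\]
Theorem~\ref{thm:point} controls the first term and Lemma~\ref{lem:sg}(a) the second, so that
\begin{equation}\label{eq:h}
\sg{h_n(x)-h_\star(x)}\le35\kappa^4/\sqrt n\,.
\end{equation}
By Lemma~\ref{lem:sg}(b) with $\theta=\mu$, the same bound holds for $\|h_n-h_\star\|_{L^2(\mu)}$. We conclude by~\eqref{eq:sg}. \qed

\subsection{Fluctuations of bounded test functions}

To prove Theorem~\ref{thm:coupling}, rescale so that $\|\varphi\|_{L^\infty(\lambda)}\le1$. Each pair $(X_i,Y_j)$ has law $\lambda$, so we may modify $\varphi$ on a $\lambda$-null set and assume that $|\varphi|\le1$ everywhere. Then
\[
|(\pi_n-\pi_\star)(\varphi)|=\big|\lambda_n((p_n-p_\star)\varphi)+(\lambda_n-\lambda)(p_\star\varphi)\big|\le D_n+|(\lambda_n-\lambda)(p_\star\varphi)|\,.
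\]
By~\eqref{eq:D} and Lemma~\ref{lem:sg}(c), the right-hand side has sub-Gaussian norm at most $40\kappa^4/\sqrt n$. Apply~\eqref{eq:sg} with $t^2$ in place of $t$. \qed

\subsection{Proofs for transfer learning}

Theorem~\ref{thm:reg} was established in the proof of Theorem~\ref{thm:map}. For Theorem~\ref{thm:class}, we use the peeling argument of~\cite[Lemma~3.1]{AT07}. Let $\delta:=|h_\star-1/2|$ and $\tau:=35\kappa^4/\sqrt n$. Since $\delta\le1/2$, the margin assumption holds for all $\varepsilon>0$. Conditioning on $X$ gives $\mathcal E(\ell_n)=2\int\delta\,\mathbf 1(\ell_n\ne\ell_\star)\ud\mu$. If $\ell_n(x)\ne\ell_\star(x)$, then $|h_n(x)-h_\star(x)|\ge\delta(x)$, and by~\eqref{eq:h} this has probability at most $2e^{-\delta(x)^2/\tau^2}$. Splitting the integral over the sets $\{(j-1)\tau<\delta\le j\tau\}$, we obtain
\[
\E[\mathcal E(\ell_n)]\le4\int\delta\,e^{-\delta^2/\tau^2}\ud\mu\le4C_0\,\tau^{1+\gamma}\sum_{j\ge1}j^{1+\gamma}e^{-(j-1)^2}\,.
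\]
The series converges, which proves the theorem. \qed

\subsection{The uniform bound}

To prove Theorem~\ref{thm:unif}, we bound the deviations of $r$ and $s$ by kernel discrepancies, as is done with Sobolev kernels in~\cite{LSPC19}. The functions $\Psi(x):=(4\eta/\pi)^{d/4}e^{-2\eta\|\cdot-x\|^2}$ are unit vectors in $L^2(\R^d)$, and $\langle\Psi(x),\Psi(y)\rangle=e^{-\eta\|x-y\|^2}$. Hence
\[
r(x)-1=e^{\eta f_\star(x)}\big\langle\Psi(x),(\nu_n-\nu)(e^{\eta g_\star}\Psi)\big\rangle\,.
\]
We have $\sup f_\star+\sup g_\star=\sup H\le3$. The Cauchy--Schwarz inequality and Lemma~\ref{lem:sg}(a) therefore show that $\sup|r-1|$ has sub-Gaussian norm at most $5e^{3\eta}/\sqrt n$. The same holds for $\sup|s-1|$. By Proposition~\ref{prop:main},
\[
\sup|p_n-p_\star|\le3\kappa^3\big(\sup|r-1|+\sup|s-1|\big)\,,
\]
and the theorem follows. \qed

\end{document}
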